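# A short proof of the asymptotic stability of NLS multi-solitons in dimensions $d\ge 3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Perelman's theorem on the asymptotic stability of $N$ weakly interacting solitons. The soliton parameters are defined by an explicit ODE, which damps the generalized kernel. The interaction between solitons is controlled by one flux identity for the free Schrödinger equation. No decay estimate for an operator with a potential is quoted.

## 1. The theorem

Consider
$$i\psi_t=-\Delta\psi+g(\psi),\qquad g(u)=F(|u|^2)u,\qquad x\in\mathbb R^d,\ d\ge3. \tag{1}$$
We work in the setting of Perelman [P].

**(H0)** $F$ is real and smooth on $[0,\infty)$, and $F(0)=0$. For $\xi\ge1$ we have $F(\xi)\ge-C\xi^{p_0}$ and $|F^{(a)}(\xi)|\le C\xi^{p-a}$ for $a=0,1,2$, where $p_0<2/d$ and $p<2/(d-2)$.

Under (H0), data in $H^1$ give a unique solution $\psi\in C(\mathbb R;H^1)$ [GV].

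**(G)** For $E$ in an open interval of $(0,\infty)$ there is a positive radial solution $\varphi_E$ of $-\Delta\varphi+E\varphi+g(\varphi)=0$. It is smooth in $(x,E)$ and decays exponentially with all its derivatives, locally uniformly in $E$.

This is the standard branch of ground states supplied by hypotheses (H1) and (H2) of [P]; see [BL, M]. We make no other use of those hypotheses.

For $\sigma=(\beta,E,b,v)$ put
$$G_\sigma f(x)=e^{i\beta+iv\cdot x/2}f(x-b),\qquad w(\sigma)=G_\sigma\varphi_E .$$
Then $w(\sigma(t))$ solves (1) when
$$\dot\beta=E-|v|^2/4,\qquad \dot E=0,\qquad \dot b=v,\qquad \dot v=0. \tag{2}$$
The linearization at $\varphi=\varphi_E$ is $L=L_0+\Sigma W$, where $\Sigma=\operatorname{diag}(1,-1)$ and
$$L_0=\Sigma(-\Delta+E),\qquad W=F(\varphi^2)\begin{pmatrix}1&0\\0&1\end{pmatrix}+F'(\varphi^2)\varphi^2\begin{pmatrix}1&1\\1&1\end{pmatrix}.$$
The spectral condition on $E$ is the following.

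**(H3)** Zero is the only eigenvalue of $L$, and its generalized kernel has dimension $2d+2$. The points $\pm E$ are not resonances: if $Lf=\pm Ef$ and $\langle x\rangle^{-s}f\in L^2$ for all $s>1/2$, then $f\in L^2$.

Fix $v_0,\kappa>0$ and $N\ge2$. Take initial data
$$\psi(0)=\sum_{j=1}^Nw(\sigma_{0j})+\chi_0\in H^1\cap L^1,\qquad \sigma_{0j}=(\beta_{0j},E_{0j},b_{0j},v_{0j}),$$
such that $v^0_{jl}=v_{0j}-v_{0l}$ satisfies $|v^0_{jl}|\ge v_0$ for $j\ne l$. Write
$$b^0_{jl}(t):=b_{0j}-b_{0l}+tv^0_{jl}=r_{jl}+(t-t^0_{jl})v^0_{jl},\qquad r_{jl}\perp v^0_{jl}.$$
Set $\epsilon=\max_{j\ne l}\epsilon_{jl}$, where
$$\epsilon_{jl}=\begin{cases}\big(\min_{t\ge0}|b^0_{jl}(t)|+|v^0_{jl}|\big)^{-1}&\text{if }t^0_{jl}\le\kappa\langle r_{jl}\rangle,\\ |v^0_{jl}|^{-1}&\text{otherwise.}\end{cases} \tag{3}$$
(For $N=1$, delete everything below that refers to pairs.)

Fix $m\ge2p+2$ with $2+\frac4d<m<2+\frac4{d-2}$. Put
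$$\mu=d\Big(\frac12-\frac1m\Big),\qquad n=\min(m,4),\qquad \mathcal N=\|\chi_0\|_1+\|\hat\chi_0\|_{m'},$$
and fix $\alpha$ with $1<\alpha<d(n-2)/4$. Thus $0<\mu<1<\alpha<d/2$.

**Theorem.** *Assume (H0) and (G), and assume (H3) at each $E_{0j}$. There are $\eta_*,C>0$, depending only on $d,F,N,m,\alpha,v_0,\kappa$ and the $E_{0j}$, with the following property. If*
$$\eta_0:=\mathcal N+\epsilon^{(1-\mu)/2}\le\eta_*,$$
*then $\psi(t)=\sum_jw(\sigma_j(t))+\chi(t)$ for $t\ge0$, with $C^1$ paths $\sigma_j=(\beta_j,E_j,b_j,v_j)$ such that*
$$|E_j(t)-E_{0j}|+|v_j(t)-v_{0j}|+\|\chi(t)\|_2+\|\chi(t)\|_m\le C\eta_0 .$$
*There are solutions $\sigma_{+j}(t)$ of (2) such that, as $t\to\infty$,*
$$\|\chi(t)\|_m=O(t^{-\mu}),\qquad |\sigma_j(t)-\sigma_{+j}(t)|=O(t^{2-2\alpha}).$$
*Moreover, $e^{-it\Delta}\chi(t)$ converges in $L^2$.*

### Previous results

This statement contains Theorem 1.1 of [P]. That theorem requires $m\ge4$ when $d=3$ and does not state the last assertion. The one-soliton case is due to Cuccagna [C].

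Rodnianski, Schlag and Soffer [RSS2] proved a related $N$-soliton theorem, with $L^\infty$ decay and scattering. They assume mass-subcritical growth of the nonlinearity and smallness of more than $d/2$ derivatives of $\chi_0$ in $L^1\cap L^2$. Their proof rests on the charge transfer estimates of [RSS1]. Later work treats Klein–Gordon equations [CJ] and one-dimensional NLS [CM]. I know of no proof of Perelman's theorem at full strength other than hers.

### What is new

The contribution is the proof. It replaces each of the four technical components of [P].

| In [P] | Here |
|---|---|
| Orthogonality conditions, implicit function theorem, implicit modulation system (§2.1, Appendix 1) | The explicit ODE (10) |
| Adiabatic propagators, approximated piecewise between collisions (Appendix 2) | Galilean covariance of the free flow, Lemma 4(a) |
| Hagedorn's iterated expansion and oscillatory integrals (§2.2, Appendix 3) | One flux identity, Lemma 1(b) |
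| Cuccagna's decay estimate, or threshold expansions of the resolvent (Appendix 4) | Lemma 2, proved from the Paley–Wiener theorem for matrices |

All dimensions are treated at once.

Several ideas are borrowed. The choice of norms, and a time weight with a bump at each collision, come from [P]. Beceanu [B] treated a single moving potential by adding a finite-rank correction, inverting the stationary Volterra kernel with a Wiener theorem, and comparing it with the moving kernel. We follow that scheme for each soliton. Defining a phase by a relaxation ODE is familiar for stochastic travelling waves [KS, La]. Step 1 of Lemma 2 uses Agmon's argument [A], and Lemma 1(b) is a Morawetz-type computation.

## 2. The free equation

Constants in $\lesssim$ depend only on the quantities listed in the theorem. Time convolution is $(f*h)(t)=\int_0^tf(t-s)h(s)\,ds$. Put
$$\|f\|_\pm=\|\langle y\rangle^{\pm d}f\|_2,\qquad X=\{f:\|f\|_-<\infty\},\qquad \|f\|_*=\|f\|_{4/n}+\|f\|_{m'},$$
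$$k(t)=(1+|t|)^{-\alpha},\qquad \tilde k(t)=\min(t^{-\mu},t^{-\alpha})\quad(t>0).$$
Note that $k\le\tilde k$ and $1\le4/n\le m'<2$.

For $1\le r\le2$ we have $\|f\|_r\lesssim\|f\|_+$, $\|f\|_-\lesssim\|f\|_{r'}$ and
$$\|e^{it\Delta}f\|_{r'}\lesssim|t|^{-d(1/r-1/2)}\|f\|_r. \tag{4}$$
The maps $G_\sigma$ preserve all Lebesgue norms. Hence, uniformly in $\sigma,\sigma'$ and $t>0$,
$$\|G_\sigma^{-1}e^{it\Delta}G_{\sigma'}f\|_-\lesssim\langle t\rangle^{-d/2}\|f\|_+,\qquad \|G_\sigma^{-1}e^{it\Delta}f\|_-\lesssim\tilde k(t)\|f\|_*. \tag{5}$$

Part (b) of the next lemma is the key to the interaction. A wave that arrives from far away within time $T$ must be fast, so it passes quickly.

**Lemma 1.** *For $\tau\ne0$, $T>0$ and $b\in\mathbb R^d\setminus\{0\}$:*

(a) $\ \|\langle y\rangle^{-1}\nabla e^{i\tau\Delta}f\|_2\le|\tau|^{-1}\|\langle y\rangle f\|_2$;

(b) $\ \displaystyle\int_{-T}^T\|\langle y\rangle^{-1}e^{i\tau\Delta}f\|_2^2\,d\tau\le\frac{10\,T}{|b|}\|\langle y-b\rangle f\|_2^2$.

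*Proof.* By density, take $f$ Schwartz. Let $\phi=e^{i\tau\Delta}f$. Part (a) follows from the identity $(y+2i\tau\nabla)\phi=e^{i\tau\Delta}(yf)$.

For (b), rotate so that $b=(|b|,0,\dots,0)$, and let $Z=y_1-|b|+2i\tau\partial_1$. The same identity gives $\|Z\phi\|_2=\|(y_1-|b|)f\|_2$. For $I(\tau)=\int\arctan(y_1)|\phi|^2dy$ we compute
$$\tau I'(\tau)=\int\frac{2\tau\operatorname{Im}(\bar\phi\,\partial_1\phi)}{1+y_1^2}\,dy=\int\frac{(y_1-|b|)|\phi|^2-\operatorname{Re}(\bar\phi\,Z\phi)}{1+y_1^2}\,dy.$$
Therefore
$$|b|\int\frac{|\phi|^2}{1+y_1^2}\,dy\le-\tau I'(\tau)+\tfrac32\|\langle y-b\rangle f\|_2^2 .$$
Integrate over $[-T,T]$. Since $|I|\le\frac\pi2\|f\|_2^2$, integration by parts gives $|\int\tau I'd\tau|\le2\pi T\|f\|_2^2$. ∎

## 3. One soliton

Let $g'$ be the real derivative of $g:\mathbb C\to\mathbb C$. Define the real-linear operator
$$A_Eu=i(\Delta-E)u-ig'(\varphi_E)u .$$
Its complexification, through $u\mapsto(u,\bar u)$, is $-iL$. For $\lambda=(\lambda^\beta,\lambda^E,\lambda^b,\lambda^v)\in\mathbb R^{2d+2}$ put
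$$\Gamma(\lambda)=i\lambda^\beta-\lambda^b\cdot\nabla+\tfrac i2\lambda^v\cdot y,\qquad \Xi_E\lambda=\Gamma(\lambda)\varphi_E+\lambda^E\partial_E\varphi_E .$$
The ground state equation gives $A(i\varphi)=0$, $A\nabla\varphi=0$, $A\partial_E\varphi=i\varphi$ and $A(\frac i2y\varphi)=-\nabla\varphi$. Thus
$$A\Xi=\Xi J,\qquad J\lambda=(\lambda^E,0,\lambda^v,0),\qquad J^2=0.$$
The map $\Xi$ is injective, as one sees by separating real and imaginary parts and using parity. So under (H3) its range is the whole generalized kernel of $A$.

As in [W], it follows that $\int\varphi\,\partial_E\varphi\ne0$. Indeed, $L_-=-\Delta+E+F(\varphi^2)$ has kernel spanned by $\varphi$, because $\varphi>0$. If the integral vanished, there would be a real $h\in H^2$ with $A(ih)=L_-h=\partial_E\varphi$. Then $A^3(ih)=0\ne A^2(ih)$, although $A^2$ vanishes on $\operatorname{Ran}\Xi$.

Consider the form $\Omega(f,h)=\operatorname{Im}\int f\bar h$. Up to order, its only nonzero values on the natural basis of $\operatorname{Ran}\Xi$ are
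$$\Omega(i\varphi,\partial_E\varphi)=\int\varphi\,\partial_E\varphi,\qquad \Omega(\tfrac i2y_a\varphi,-\partial_a\varphi)=\tfrac14\|\varphi\|_2^2 .$$
So it is nondegenerate there for $E$ near each $E_{0j}$. For such $E$, define $\Lambda_Eu\in\mathbb R^{2d+2}$ by requiring $u-\Xi_E\Lambda_Eu$ to be $\Omega$-orthogonal to $\operatorname{Ran}\Xi_E$. Since $\Omega(Af,h)=-\Omega(f,Ah)$,
$$\Lambda\Xi=1,\qquad \Lambda A=J\Lambda. \tag{6}$$
Hence $Q_E=\Xi_E\Lambda_E$ is a projection commuting with $A_E$. Put
$$B_E=-ig'(\varphi_E)-Q_E,\qquad\text{so that}\qquad i(\Delta-E)+B_E=A_E-Q_E .$$

The components of $\Lambda_Eu$ are pairings of $u$ with exponentially decaying Schwartz functions, smooth in $E$. Fix $c>0$ so small that, for $E$ near the $E_{0j}$, these functions and $\varphi_E$ are $O(e^{-2c|y|})$ and
$$|B_Eu(y)|+|(\partial_EB_E)u(y)|\lesssim e^{-2c|y|}\big(|u(y)|+\|u\|_-\big). \tag{7}$$
In particular, $\|B_Eu\|_++\|(\partial_EB_E)u\|_+\lesssim\|u\|_-$.

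We use the classical **Paley–Wiener theorem** [GLS, Ch. 2, Thm. 4.1]. Write $\hat a(\zeta)=\int_0^\infty e^{i\zeta t}a(t)\,dt$, and let $1$ also denote the unit for convolution. *If $a\in L^1(\mathbb R_+)$ takes values in square matrices and $\det(1-\hat a(\zeta))\ne0$ for $\operatorname{Im}\zeta\ge0$, then $1-a$ has a two-sided convolution inverse in $1+L^1(\mathbb R_+)$.*

**Lemma 2.** *Let $E=E_{0j}$ and $K(t)=e^{it(\Delta-E)}B_E$. If $u,h\in C([0,t_1];X)$ and $u=h+K*u$, then on $[0,t_1]$*
$$\|u\|_-\lesssim\|h\|_-+k*\|h\|_- .$$

*Proof.* Complexify, so that $K(t)=e^{-itL_0}(-i\Sigma W-Q)$ acts on $X^2$. By (5) and (7), $\|K(t)\|\lesssim\langle t\rangle^{-d/2}$. The explicit kernel of $\langle y\rangle^{-d}e^{\pm it\Delta}\langle y\rangle^{-d}$ is Hilbert–Schmidt, and is continuous in that norm for $t>0$. So $K(t)$ is compact and norm continuous for $t>0$.

*Step 1: $1-\hat K(\zeta)$ is injective for $\operatorname{Im}\zeta\ge0$.* Suppose that $f\in X^2$ and
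$$f=\hat K(\zeta)f=-(L_0-\zeta-i0)^{-1}(\Sigma W-iQ)f .$$
Then $(L-iQ-\zeta)f=0$ in distributions. Applying $Q$ gives $(L-i-\zeta)Qf=0$. Since $L$ is nilpotent on $\operatorname{Ran}Q$ and $\zeta\ne-i$, we get $Qf=0$ and $Lf=\zeta f$.

It suffices to show that $f\in L^2$. For then (H3) gives $f\in\ker L\subset\operatorname{Ran}Q$, and so $f=Qf=0$.

The function $\phi=Wf$ decays exponentially in the $L^2$ sense, and $f=-(L_0-\zeta-i0)^{-1}\Sigma\phi$. If $\zeta$ is outside the spectrum of $L_0$, then $f\in L^2$. Now let $\zeta\ge E$; the case $\zeta\le-E$ is the same with the components exchanged. We have
$$f_1=-(-\Delta+E-\zeta-i0)^{-1}\phi_1,\qquad f_2=-(-\Delta+E+\zeta)^{-1}\phi_2\in L^2 .$$

* If $\zeta=E$, then $f_1$ is a multiple of the spatial convolution of $|y|^{2-d}$ with $\phi_1$. This lies in $L^2+\langle y\rangle^{2-d}L^\infty$. Hence $\langle y\rangle^{-s}f\in L^2$ for all $s>1/2$, and $f\in L^2$ by (H3).
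* If $\zeta>E$, note that $\int f\cdot\bar\phi$ is real, because $W$ is real and symmetric. Also $\int f_2\bar\phi_2$ is real. So $\operatorname{Im}\int f_1\bar\phi_1=0$. This quantity is a nonzero multiple of the integral of $|\mathcal F\phi_1|^2$ over the sphere $|\xi|^2=\zeta-E$, where $\mathcal F$ is the spatial Fourier transform. The smooth function $\mathcal F\phi_1$ therefore vanishes on that sphere. Hence $\mathcal Ff_1=-\mathcal F\phi_1/(|\xi|^2+E-\zeta)\in L^2$.

*Step 2: $1-K$ has a convolution inverse $1+Y$ with $\|Y(\cdot)\|\in L^1$.* By compactness and dominated convergence, there is a finite-rank orthogonal projection $P$ with $\int_0^\infty\|K-PK\|\,dt<1$. Then $D=1-(K-PK)$ is invertible by a Neumann series, and
$$1-K=(1-K_1)*D,\qquad K_1=PK*D^{-1}.$$
On $\operatorname{Ran}P\oplus\ker P$, the kernel $1-K_1$ is block triangular, with diagonal blocks $1-PK_1P$ and $1$. By Step 1, the transform of the first block is an invertible matrix for $\operatorname{Im}\zeta\ge0$. The Paley–Wiener theorem inverts this block, and hence $1-K$.

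*Step 3: $\|Y(t)\|\lesssim k(t)$.* The identity $Y=K+K*Y$ shows that $Y$ is bounded. Multiplying it by $t$ and solving for $tY$ gives
$$tY=(1+Y)*(tK)*(1+Y).$$
Fix $t_2$, and let $M=\sup_{t\le t_2}\|Y(t)\|/k(t)$. In the triple convolution at time $t\in[1,t_2]$, one of the three time variables is at least $t/3$. If it is the middle one, the contribution is $\lesssim tk(t)$. Otherwise it is
$$\lesssim Mk(t)\int_0^ts\|K(s)\|\,ds\lesssim Mk(t)\,t^{1/2}.$$
Thus $\|Y(t)\|/k(t)\le C+CMt^{-1/2}$. Using boundedness of $Y$ for $t\le1+4C^2$, we get $M\le C'+M/2$, uniformly in $t_2$.

The lemma follows from $u=h+Y*h$. ∎

## 4. The parameters and the weight

### The modulation ODE

For $C^1$ paths $\sigma_j(t)$, write
$$G_j=G_{\sigma_j},\quad w_j=w(\sigma_j),\quad \chi=\psi-\sum_lw_l,\quad u_j=G_j^{-1}\chi,\quad z=\max_j\|u_j\|_- .$$
The failure of (2) is measured by
$$\lambda_j=\big(\dot\beta_j-E_j+\tfrac14|v_j|^2+\tfrac12\dot v_j\cdot b_j,\ \ \dot E_j,\ \ \dot b_j-v_j,\ \ \dot v_j\big). \tag{8}$$
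Direct differentiation gives
$$(\partial_t-i\Delta)G_j=G_j\big(\partial_t-i(\Delta-E_j)+\Gamma(\lambda_j)\big). \tag{9}$$
In particular, $(\partial_t-i\Delta)w_j=-ig(w_j)+G_j\Xi_{E_j}\lambda_j$.

We impose no orthogonality condition. Instead we *define* the paths by
$$\lambda_j=\Lambda_{E_j}u_j,\qquad \sigma_j(0)=\sigma_{0j}. \tag{10}$$
Here $\psi$ is already known, and (8) expresses $\dot\sigma_j$ explicitly through $\lambda_j$ and $\sigma_j$. So (10) is a finite-dimensional ODE. Its right side is continuous in $t$ and smooth in the parameters, as one sees by moving $G_j^{-1}$ onto the Schwartz functions that define $\Lambda$. It therefore has a unique maximal solution.

By (10), $\Xi_{E_j}\lambda_j=Q_{E_j}u_j$. Also $g'(w_j)\chi=G_j\,g'(\varphi_{E_j})u_j$. Hence
$$(\partial_t-i\Delta)\chi=\sum_lG_lB_{E_l}u_l+R,\qquad R=-i\Big(g(\psi)-\sum_lg(w_l)-\sum_lg'(w_l)\chi\Big). \tag{11}$$
Thus the modulation supplies exactly the damping term $-Q$ used in Lemma 2.

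### The bootstrap assumption

Let $b_{jl}=b_j-b_l$, and define
$$\tau_{jl}(t)=\frac{b_{jl}(t)\cdot v^0_{jl}}{|v^0_{jl}|^2},\qquad \rho(t)=k(t)+\sum_{j<l}k(\tau_{jl}(t)),\qquad q(t)=\sum_{j<l}e^{-c|b_{jl}(t)|}.$$
The number $\tau_{jl}$ is roughly the signed time since the closest approach of the pair. The weight $\rho$ is continuous and positive, and $\rho\lesssim1$.

Let $\delta\ge\eta_0$ be small. Until §6.2 is complete, assume that on an interval $[0,t_1]$, for all $j$,
$$|E_j-E_{0j}|+|v_j-v_{0j}|\le\delta,\qquad \|\chi\|_2\le\delta,\qquad z\le\delta\rho,\qquad \|\chi\|_m\le\delta\rho^{\mu/\alpha}. \tag{B}$$
No implicit constant will depend on $\delta$ or $t_1$. By (10) and (B),
$$|\lambda_j|\lesssim z\lesssim\delta,\qquad |\dot b_j-v_{0j}|\lesssim\delta,\qquad \tfrac12\le\dot\tau_{jl}\le2. \tag{12}$$

Each term of $\rho$ thus has the form $k(\tau(t))$ with $\frac12\le\dot\tau\le2$. On the real line, $k$ is integrable, $k(a)k(a')\le k(a+a')$, and $\int_{\mathbb R}k(a-a')k(a')\,da'\lesssim k(a)$. Changing variables gives
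$$\int_0^{t_1}\rho\lesssim1,\qquad k(t-s)\rho(s)\lesssim\rho(t),\qquad k*\rho\lesssim\rho. \tag{13}$$

Define the set of collision times, and a majorant that is small outside it:
$$\mathcal C=\{t\in[0,t_1]:\min_{j\ne l}|b_{jl}(t)|\le\epsilon^{-1/2}\},\qquad \omega_\eta=(\eta+\mathbf 1_{\mathcal C})\rho .$$

**Lemma 3.** *We have $|\mathcal C|\lesssim\epsilon^{1/2}$. For every $\eta\ge\eta_0$,*
$$q\lesssim\omega_\eta,\qquad \int_0^{t_1}\omega_\eta\lesssim\eta,\qquad \tilde k*\omega_\eta\lesssim\eta\rho,\qquad t^{-\mu}*\omega_\eta\lesssim\eta\rho^{\mu/\alpha}.$$

*Proof.* Fix a pair $j\ne l$, and note that $|b_{jl}|\ge|v^0_{jl}||\tau_{jl}|$.

If $|v^0_{jl}|\ge1/(2\epsilon)$, then $|b_{jl}|\le\epsilon^{-1/2}$ forces $|\tau_{jl}|\le2\epsilon^{1/2}$. By (12), this lasts for a time at most $8\epsilon^{1/2}$.

Otherwise the first case of (3) applies, and $|b^0_{jl}(t)|\ge1/(2\epsilon)\ge1$ for all $t\ge0$. Since $|r_{jl}|\le|b^0_{jl}(t)|$,
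$$t\le t^0_{jl}+|b^0_{jl}(t)|/v_0\le(2\kappa+1/v_0)|b^0_{jl}(t)| .$$
By (12), $|b_{jl}(t)-b^0_{jl}(t)|\le C\delta t\le\frac12|b^0_{jl}(t)|$. So $|b_{jl}|\ge1/(4\epsilon)>\epsilon^{-1/2}$, and this pair does not contribute to $\mathcal C$. This proves $|\mathcal C|\lesssim\epsilon^{1/2}$.

The bound on $q$ follows from $e^{-c|b_{jl}|}\le e^{-c|b_{jl}|/2}e^{-cv_0|\tau_{jl}|/2}$, since the first factor is $\lesssim\epsilon\le\eta$ outside $\mathcal C$. The bound on $\int\omega_\eta$ follows from (13) and $|\mathcal C|\lesssim\eta$.

In both convolutions, the range $t-s\le1$ contributes $\lesssim\eta\rho(t)$. Indeed $\rho(s)\lesssim\rho(t)$ there, and
$$\int_{\mathcal C}|t-s|^{-\mu}ds\lesssim|\mathcal C|^{1-\mu}\lesssim\eta .$$
For the remaining range, (13) gives
$$\int_{t-s\ge1}(t-s)^{-\alpha}\omega_\eta(s)\,ds\lesssim(\eta+|\mathcal C|)\rho(t)\lesssim\eta\rho(t).$$
Hölder's inequality for the measure $\omega_\eta\,ds$ then gives
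$$\int_{t-s\ge1}(t-s)^{-\mu}\omega_\eta(s)\,ds\lesssim(\eta\rho(t))^{\mu/\alpha}\eta^{1-\mu/\alpha}.$$
Finally, $\rho\lesssim\rho^{\mu/\alpha}$. ∎

## 5. The linear estimate

Freeze the frequencies in (11) by setting
$$\tilde R=R+\sum_lG_l(B_{E_l}-B_{E_{0l}})u_l .$$
With $U_{jl}(t,s)=G_j(t)^{-1}e^{i(t-s)\Delta}G_l(s)$, Duhamel's formula reads
$$u_j(t)=h_j(t)+\sum_l\int_0^tU_{jl}(t,s)B_{E_{0l}}u_l(s)\,ds, \tag{14}$$
$$h_j(t)=G_j(t)^{-1}\Big(e^{it\Delta}\chi_0+\int_0^te^{i(t-s)\Delta}\tilde R(s)\,ds\Big). \tag{15}$$
We show that (14) is a small perturbation of $N$ uncoupled copies of the equation in Lemma 2.

**Lemma 4.** *Let $1\le T\le1/\delta$, $t\in[0,t_1]$ and $I_t=[\max(0,t-T),t]$. The following hold with constants independent of $T$.*

(a) *For $s\in I_t$,*
$$\big\|\big(U_{jj}(t,s)-e^{i(t-s)(\Delta-E_{0j})}\big)f\big\|_-\lesssim\delta T\|f\|_+ .$$

(b) *For $j\ne l$ and $t\notin\mathcal C$,*
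$$\Big\|\int_{I_t}U_{jl}(t,s)f(s)\,ds\Big\|_-\lesssim\epsilon^{1/4}T\sup_{s\in I_t}\|f(s)\|_+ .$$

*Proof.* Fix $s$. Let $\tilde\sigma$ solve (2) with $\tilde\sigma(s)=(\beta_j(s),E_{0j},b_j(s),v_j(s))$. Applying (9) to $\tilde\sigma$ gives
$$e^{i(t-s)\Delta}G_j(s)=G_{\tilde\sigma(t)}e^{i(t-s)(\Delta-E_{0j})}.$$
Therefore
$$U_{jj}(t,s)f(y)=e^{i\gamma+i\xi\cdot y/2}\big(e^{i(t-s)(\Delta-E_{0j})}f\big)(y-a), \tag{16}$$
where $\xi=\tilde v-v_j$, $a=\tilde b-b_j$ and $\gamma=\tilde\beta-\beta_j+\frac12\xi\cdot b_j$ are evaluated at time $t$. These three quantities vanish at $t=s$, and (8) gives
$$\dot\xi=-\lambda_j^v,\qquad \dot a=\xi-\lambda_j^b,\qquad \dot\gamma=E_{0j}-E_j-\lambda_j^\beta-\tfrac14|\xi|^2+\tfrac12\xi\cdot\lambda_j^b .$$
Since $|\xi|\le2\delta$, we get $|\xi|+|a|+|\gamma|\lesssim\delta|t-s|$, for either order of $s$ and $t$. In particular, $|a|\lesssim1$ when $|t-s|\le T$.

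(a) Removing the phase in (16) changes the function by at most $(|\gamma|+|\xi|)\|f\|_2$ in $\|\cdot\|_-$. Removing the translation changes it by at most
$$C|a|\,\|\langle y\rangle^{-1}\nabla e^{i(t-s)\Delta}f\|_2\lesssim\delta\|f\|_+,$$
by Lemma 1(a).

(b) We argue by duality. Let $\|\phi\|_+\le1$ and $h=G_l(t)^{-1}G_j(t)\phi$. Then $U_{jl}(t,s)^*\phi=U_{ll}(s,t)h$ and $\|\langle y-b_{jl}(t)\rangle h\|_2\le1$. By (16), Cauchy–Schwarz and Lemma 1(b),
$$\int_{I_t}\|U_{ll}(s,t)h\|_-\,ds\lesssim\int_{-T}^0\|\langle y\rangle^{-1}e^{i\tau\Delta}h\|_2\,d\tau\lesssim T|b_{jl}(t)|^{-1/2}\le T\epsilon^{1/4}.\qquad∎$$

**Proposition 5.** *Let $\delta$ be small enough. If $\|h_j\|_-\le H\rho$ on $[0,t_1]$ for all $j$, then $z\lesssim H\rho$ on $[0,t_1]$.*

*Proof.* Let $M=\sup_{[0,t_1]}z/\rho$, so that $\|B_{E_{0l}}u_l\|_+\lesssim M\rho$. Let $K_j$ be the kernel of Lemma 2 for $E_{0j}$. Write (14) as $u_j=h_j+e_j+K_j*u_j$, where
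$$e_j(t)=\sum_l\int_0^t\Big(U_{jl}(t,s)-\mathbf 1_{j=l}\,e^{i(t-s)(\Delta-E_{0j})}\Big)B_{E_{0l}}u_l(s)\,ds .$$
By (5) and (13), $\|e_j(t)\|_-\lesssim M\rho(t)$ for every $t$. For the same reason, the range $t-s\ge T$ contributes $\lesssim T^{\alpha-d/2}M\rho(t)$.

On $I_t$ we have $\rho(s)\lesssim T^\alpha\rho(t)$. So for $t\notin\mathcal C$, Lemma 4 bounds the contribution of $I_t$ by a constant times
$$T^\alpha(\delta T^2+\epsilon^{1/4}T)M\rho(t).$$
Since $\epsilon^{1/2}\le\eta_0\le\delta$, we have shown that
$$\|e_j\|_-\lesssim M\omega_\eta,\qquad\text{where}\quad \eta=T^{\alpha-d/2}+T^{\alpha+2}\delta^{1/2}\ge\eta_0 .$$

Lemmas 2 and 3 now give $z\lesssim H\rho+M\omega_\eta$. This is no gain at collision times, but one more use of (14) averages those times out. By (5), (13) and Lemma 3,
$$z\lesssim H\rho+k*z\lesssim(H+\eta M)\rho .$$
Thus $M\le C(H+\eta M)$, with $C$ independent of $T$. Choose $T$ large and then $\delta\le1/T$ small, so that $C\eta\le\frac12$. ∎

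## 6. Proof of the theorem

### 6.1 The nonlinear term

Let $S=\sum_lw_l$. We claim that
$$|R|\lesssim\sum_{j<l}|w_jw_l|+\big(|S||\chi|^2+|\chi|^3\big)\mathbf 1_{|\chi|\le1}+|\chi|^{m-1}\mathbf 1_{|\chi|>1}. \tag{17}$$
Where $|\chi|>1$, this follows from the boundedness of the $w_l$ and from $|g(u)|\lesssim1+|u|^{m-1}$.

Where $|\chi|\le1$, Taylor's formula and $g''(0)=0$ give
$$|g(S+\chi)-g(S)-g'(S)\chi|\lesssim(|S|+|\chi|)|\chi|^2 .$$
Also, any smooth $\Phi$ with $\Phi(0)=0$ satisfies $|\Phi(S)-\sum_l\Phi(w_l)|\lesssim\sum_{j<l}|w_jw_l|$. Applying this to $\Phi=g$ and $\Phi=g'$ proves (17).

Let $r\in\{4/n,m'\}$. We estimate the terms of (17) in $L^r$.

* The first sum has norm $\lesssim q$.
* Define $\tilde r\in[2,\infty)$ by $1/\tilde r=1/r-1/2$. Then $2/\tilde r\ge1-2/m$, so
$$\|S\chi^2\mathbf 1_{|\chi|\le1}\|_r\le\|S\chi\|_2\,\|\chi\mathbf 1_{|\chi|\le1}\|_{\tilde r}\lesssim z\,\|\chi\|_2^{2/\tilde r}\le\delta^{2-2/m}\rho .$$
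* Each remaining term is at most $|\chi|^\ell$ with $\ell\in\{n-1,m-1\}$. Here $2\le\ell r\le m$. Interpolation in (B) gives
$$\||\chi|^\ell\|_r\le\delta^\ell\rho^{\frac d\alpha(\frac\ell2-\frac1r)}\lesssim\delta^{2-2/m}\rho,$$
because $\ell\ge2-2/m$ and $d(\frac\ell2-\frac1r)\ge d(n-2)/4>\alpha$.

By (7), $\|\tilde R-R\|_*\lesssim\delta z\le\delta^2\rho$. From now on let $\eta=\eta_0+\delta^{2-2/m}$. Lemma 3 then gives
$$\|\tilde R\|_*\lesssim\omega_\eta. \tag{18}$$

### 6.2 Closing the bootstrap

The Hausdorff–Young inequality gives $\|e^{it\Delta}\chi_0\|_m\lesssim\mathcal N$ for all $t$. Hence $\|\chi_0\|_r\lesssim\mathcal N$ for $1\le r\le m$. Together with (4), this gives
$$\|G_j^{-1}e^{it\Delta}\chi_0\|_-\lesssim\mathcal Nk(t),\qquad \|e^{it\Delta}\chi_0\|_m\lesssim\mathcal Nk(t)^{\mu/\alpha}.$$
By (15), (5), (18) and Lemma 3, $\|h_j\|_-\lesssim\eta\rho$. Proposition 5, (10) and (13) yield
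$$z\lesssim\eta\rho,\qquad |E_j-E_{0j}|+|v_j-v_{0j}|\lesssim\int_0^{t_1}z\lesssim\eta .$$

The whole source $f=(\partial_t-i\Delta)\chi$ now satisfies $\|f\|_{m'}\lesssim z+\|\tilde R\|_*\lesssim\omega_\eta$. Duhamel's formula, (4) and Lemma 3 give
$$\|\chi\|_m\lesssim\eta\rho^{\mu/\alpha}.$$
For any interval $I\subset[0,t_1]$, expanding the square and using (4) and Lemma 3 gives
$$\Big\|\int_Ie^{-is\Delta}f(s)\,ds\Big\|_2^2\lesssim\iint_{I\times I}\frac{\omega_\eta(s)\,\omega_\eta(s')}{|s-s'|^\mu}\,ds\,ds'\lesssim\eta\int_I\omega_\eta\lesssim\eta^2 . \tag{19}$$
Hence $\|\chi\|_2\lesssim\eta$.

We have shown that (B) implies (B) with $\delta$ replaced by $C_1(\eta_0+\delta^{2-2/m})$. Enlarge $C_1\ge1$ so that (B) holds at $t=0$ with $C_1\eta_0$ in place of $\delta$. Choose $\delta=4C_1\eta_0$. Since $2-2/m>1$, the improved bound is at most $\delta/2$ when $\eta_*$ is small.

While (B) holds, $E_j$ stays near $E_{0j}$, and $v_j$ and $\lambda_j$ stay bounded. By (8), $b_j$ and $\beta_j$ stay bounded on bounded time intervals. So the solution of (10) can be continued. By continuity, it is global and (B) holds for all $t\ge0$. This proves the uniform bounds in the theorem.

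### 6.3 Asymptotics

By (12), $\tau_{jl}(t)\ge\tau_{jl}(0)+t/2$. So $\rho=O(t^{-\alpha})$ and $q$ decays exponentially. As in [P], the constants here may depend on the initial configuration. Thus
$$z=O(t^{-\alpha}),\qquad \|\chi\|_m=O(t^{-\mu}).$$
Since $\omega_\eta$ is integrable on $[0,\infty)$, (19) shows that $e^{-it\Delta}\chi(t)$ converges in $L^2$.

It remains to prove convergence of the parameters. By (9) and (11),
$$\partial_tu_j=(A_{E_j}-Q_{E_j})u_j-\Gamma(\lambda_j)u_j+G_j^{-1}\Big(\sum_{l\ne j}G_lB_{E_l}u_l+R\Big).$$
We may differentiate $\lambda_j=\Lambda_{E_j}u_j$, because $\chi$ is $C^1$ with values in $H^{-1}$. By (6),
$$\dot\lambda_j-(J-1)\lambda_j=\dot E_j(\partial_E\Lambda)u_j-\Lambda\Gamma(\lambda_j)u_j+\Lambda G_j^{-1}\Big(\sum_{l\ne j}G_lB_{E_l}u_l+R\Big),$$
where $\Lambda=\Lambda_{E_j}$. We bound the right side.

* The first two terms are $O(z^2)$. For the second, move $\Gamma(\lambda_j)$ onto the functions defining $\Lambda$.
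* The terms with $l\ne j$ are $O(q)$, by (7).
* By (17), $|R|\lesssim\sum_{j<l}|w_jw_l|+|\chi|^2+|\chi|^m$. So the last term is $O(q+z^2+\|\chi\|_m^m)$.

Since $m\mu=d(m-2)/2>2\alpha$, the right side is $O(t^{-2\alpha})$. The matrix $e^{t(J-1)}=e^{-t}(1+tJ)$ decays exponentially, so
$$\lambda_j=O(t^{-2\alpha}).$$

By (8), $E_j$ and $v_j$ converge to limits $E_{+j}$ and $v_{+j}$ at the rate $O(t^{1-2\alpha})$. Since $b_j=O(t)$, (8) also gives
$$\dot b_j-v_{+j}=O(t^{1-2\alpha}),\qquad \dot\beta_j-\big(E_{+j}-\tfrac14|v_{+j}|^2\big)=O(t^{1-2\alpha}).$$
These errors are integrable because $\alpha>1$. Integrating from $t$ to $\infty$ produces a solution $\sigma_{+j}(t)$ of (2) with $|\sigma_j(t)-\sigma_{+j}(t)|=O(t^{2-2\alpha})$. The theorem is proved. ∎
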